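\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}

\title{\textbf{The Degree of Frame Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a closed formula for the degree of the variety of unit norm tight frames of $n$ vectors in dimension $d$, for all $n>d\geq 2$. For $n\geq d+2$ it is $2^{n-1}$ times the degree of the Stiefel manifold, except in two infinite families, where we compute a correction term. Outside these families, the same formula holds for frames with any prescribed norms and any prescribed frame operator.
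\end{abstract}

\section{Introduction}

The columns $v_1,\ldots,v_n$ of a real $d\times n$ matrix $V$ form a \emph{unit norm tight frame} if they have length one and $VV^T=\frac nd I_d$. The complex solutions of these quadratic equations form the \emph{funtf variety} $\F_{d,n}\subset\C^{d\times n}$. More generally, a real positive definite $d\times d$ matrix $S$ and a vector $c\in\C^n$ with $c_1+\cdots+c_n=\operatorname{tr}S$ define the \emph{frame variety}
\begin{equation}\label{eq:frame}
\F_{S,c}\,=\,\{V\in\C^{d\times n}\,:\,VV^T=S,\ \ v_j^Tv_j=c_j\ \text{ for } j=1,\ldots,n\}.
\end{equation}
Taking traces shows that the equation for $j=n$ is redundant. We assume $2\leq d<n$ and write
\[
e=n-d,\qquad D\,=\,dn-\binom{d+1}{2}-(n-1)\,=\,\binom d2+(d-1)(e-1).
\]
The variety $\F_{d,n}$ has dimension $D$ \cite{DS}, and it is irreducible for $n\geq d+2>4$ \cite{CMS}. Its degree is the number of points it shares with a general affine subspace of codimension $D$. Oeding, Robeva and Sturmfels \cite{ORS} computed this number in small cases. Our aim is to find it for all $d$ and $n$. We begin with two examples in which the components can be listed.

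\begin{example}\label{ex:planar}
Let $(d,n)=(2,4)$. Write $v_j=(\cos\theta_j,\sin\theta_j)^T$ and $z_j=\exp(\mathrm{i}\theta_j)$. Tightness reads $\sum z_j^2=\sum z_j^{-2}=0$. This says that $\prod(x-z_j^2)$ is an even polynomial, so the $z_j^2$ form two pairs of opposite numbers. There are three pairings, and two choices $z_k=\pm\mathrm{i}z_j$ in each pair. Thus $\F_{2,4}$ has twelve components, each linearly isomorphic to a product of two circles. Its degree is $48$, while the B\'ezout number of its six equations is $64$.
\end{example}

\begin{example}\label{ex:simplex}
Let $n=d+1$ and rescale so that $VV^T=I_d$. Then $I_n-V^TV$ is a symmetric idempotent of rank one, so it equals $ww^T$. The norm conditions read $w_j^2=1/n$. This leaves $2^d$ possibilities for $V^TV$, all real orthogonal projections, and each of them occurs. If $V_0$ is one frame with a given Gram matrix, then any other is $V=(VV_0^T)V_0$, and $VV_0^T$ is orthogonal. Hence $\F_{d,d+1}$ is a disjoint union of $2^d$ linearly embedded copies of the complex orthogonal group $\OO(d)$.
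\end{example}

Our formula involves the Stiefel manifold $\St(d,n)=\{V\in\C^{d\times n}:VV^T=I_d\}$. Note that $\St(d,d)=\OO(d)$. Brysiewicz and Gesmundo \cite[Theorem 1.1]{BG} proved that
\begin{equation}\label{eq:stiefel}
\deg\St(d,n)\,=\,
\begin{cases}
2^{\binom{d+1}{2}} & \text{if } n\geq 2d-1,\\[3pt]
2^d\det\Big(\binom{a_i+b_j}{a_i}\Big)_{1\leq i,j\leq\lfloor n/2\rfloor} & \text{if } d\leq n\leq 2d-1,
\end{cases}
\end{equation}
where $a_i=\min(d-i,\,n-2i)$ and $b_j=n-2j$. Here their count of non-intersecting lattice paths is written as a Gessel--Viennot determinant. We also need the numbers
\[
\Delta_t\,=\,\det\left(\binom{2i+2j-2}{2j}\right)_{1\leq i,j\leq t},\qquad \Delta_1=1,\quad\Delta_2=9,\quad\Delta_3=545,\ \ldots
\]
A pair $(d,n)$ with $n\geq d+2$ is called \emph{exceptional} if $d=2$, or if $d$ is even and $n=d+2$.

\begin{theorem}\label{thm:main}
For $2\leq d<n$, the degree of the funtf variety is
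\[
\deg\F_{d,n}\,=\,
\begin{cases}
2^d\deg\OO(d) & \text{if } n=d+1,\\[3pt]
2^{n-1}\deg\St(d,n)-2^{d+1}\binom{d}{d/2}\,\Delta_{d/2} & \text{if $(d,n)$ is exceptional},\\[3pt]
2^{n-1}\deg\St(d,n) & \text{otherwise}.
\end{cases}
\]
In the third case, the same formula gives $\deg\F_{S,c}$ for all $S$ and $c$. In the second case, it gives $\deg\F_{S,c}$ for all $c$ when $S$ is a scalar matrix.
\end{theorem}

In particular, for $d\geq3$ and $n\geq 2d-1$, every frame variety attains the B\'ezout number $2^{\binom{d+1}{2}+n-1}$. In the plane we get $\deg\F_{2,n}=2^{n+2}-16$. Table \ref{tab:degrees} lists the first values. The entries $16$, $48$, $128$ and $1280$ match the decompositions in \cite[Table 1]{ORS}. We do not treat non-scalar $S$ in the first two cases of the theorem.

\begin{table}[ht]
\centering
\begin{tabular}{c|rrrr}
 & $n=d+1$ & $n=d+2$ & $n=d+3$ & $n=d+4$\\ \hline
$d=2$ & 16 & \textbf{48} & \textbf{112} & \textbf{240}\\
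$d=3$ & 128 & 1024 & 2048 & 4096\\
$d=4$ & 1280 & \textbf{20800} & 65536 & 131072\\
$d=5$ & 24576 & 950272 & 3047424 & 8388608\\
$d=6$ & 610304 & \textbf{52459008} & 272629760 & 809500672
\end{tabular}
\caption{The degree of $\F_{d,n}$. Exceptional pairs are in bold.}
\label{tab:degrees}
\end{table}

Example \ref{ex:simplex} proves the first case, so from Section \ref{sec:dim} on we assume $e\geq2$. We view $\F_{S,c}$ as the intersection of a Stiefel manifold with $n-1$ quadrics. Section \ref{sec:dim} shows that this intersection is reduced of dimension $D$. Section \ref{sec:infinity} shows that it can acquire components at infinity only for exceptional pairs. This proves the third case. Section \ref{sec:exceptional} computes the multiplicity and degree of those components, which proves the second case.

\paragraph{Related work.}
The closest earlier results are the table in \cite{ORS}, the degree of $\OO(d)$ found by Brandt, Bruce, Brysiewicz, Krone and Robeva \cite{BBBKR}, and formula \eqref{eq:stiefel}, which concerns tight frames with no condition on the norms. The introduction of \cite{BG} points out that the degree is unknown for almost all spaces of frames. Bernstein, Farnsworth and Rodriguez \cite{BFR} study coordinate projections of $\F_{d,n}$ and their degrees, in connection with frame completion. Theorem \ref{thm:main} bounds the number of isolated solutions of any such completion problem.

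Three ideas in our proof come from earlier work. Lemma \ref{lem:connected} is a complex version of the smoothness criterion of Dykema and Strawn \cite{DS,Strawn}. Components at infinity are excluded by a dimension count in \cite[Section 3]{BG} for the Stiefel manifold itself. The passage from Weyl's dimension formula to a determinant in Lemma \ref{lem:degZ} follows the method of \cite{BBBKR}, which rests on a theorem of Kazarnovskii.

\section{Dimension and reducedness}\label{sec:dim}

Orthogonality and isotropy in $\C^m$ refer to the bilinear form $x^Ty$. The isotropic subspaces of dimension $s\geq1$ form the variety $\OG(s,m)$. It is nonempty when $2s\leq m$, and then
\begin{equation}\label{eq:OG}
\dim\OG(s,m)\,=\,s(m-s)-\binom{s+1}{2}.
\end{equation}
It is irreducible if $2s<m$ and has two components if $2s=m$. By Witt's theorem, every linear isomorphism between isotropic subspaces extends to an element of $\OO(m)$.

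The group $\OO(m)$ acts by conjugation on complex symmetric $m\times m$ matrices. Two kinds of orbits will occur.
\begin{enumerate}
\item A diagonalizable symmetric matrix has mutually orthogonal, nondegenerate eigenspaces, and hence an orthonormal eigenbasis. Those with eigenvalues $\lambda=(\lambda_1,\ldots,\lambda_m)$ therefore form one orbit $\mathcal{O}_\lambda$. The stabilizer is the product of the orthogonal groups of the eigenspaces, so $\dim\mathcal{O}_\lambda=\#\{i<j:\lambda_i\neq\lambda_j\}$.
\item A symmetric matrix $P$ of rank $s$ with $P^2=0$ has isotropic image $W$, and it is a nondegenerate element of $\operatorname{Sym}^2W$. These matrices form one orbit $\mathcal{N}_{s,m}$. By \eqref{eq:OG}, its dimension is $s(m-s)$.
\end{enumerate}
Call a symmetric matrix $P$ \emph{connected} if the graph on $\{1,\ldots,m\}$ with edges $\{ij:P_{ij}\neq0\}$ is connected. After permuting the indices, every symmetric matrix is block diagonal with connected blocks.

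\begin{lemma}\label{lem:connected}
Let $\mathcal{O}$ be an $\OO(m)$-orbit of symmetric matrices. The map $\mathcal{O}\to\C^{m-1}$ given by the first $m-1$ diagonal entries is a submersion at every connected matrix. In particular, the connected matrices in $\mathcal{O}$ with a given diagonal form a set of dimension at most $\dim\mathcal{O}-m+1$.
\end{lemma}

\begin{proof}
The tangent space at $P$ consists of the commutators $[K,P]$ with $K$ skew-symmetric. Let $\Lambda$ be diagonal. We have $\operatorname{tr}(\Lambda[K,P])=\operatorname{tr}(K[P,\Lambda])$, and $[P,\Lambda]$ is skew-symmetric. So $\Lambda$ annihilates the tangent space if and only if $[P,\Lambda]=0$. For connected $P$ this forces $\Lambda$ to be scalar. Hence the only linear relation among the differentials of the diagonal entries is that their sum is zero.
\end{proof}

Let $X=\{V:VV^T=S\}=S^{1/2}\cdot\St(d,n)$. This is a smooth irreducible variety of dimension $D+n-1$, cut out transversally by its equations, and $\OO(n)$ acts transitively on it from the right. It is linearly isomorphic to $\St(d,n)$ and so has the same degree.

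\begin{proposition}\label{prop:reduced}
Let $d,e\geq2$. Every irreducible component of $\F_{S,c}$ has dimension $D$, and at its general point the quadrics $v_j^Tv_j=c_j$, $j=1,\ldots,n-1$, cut $X$ transversally. The equations in \eqref{eq:frame} generate a radical ideal.
\end{proposition}

\begin{proof}
Let $\lambda\in\C^n$ consist of the $d$ eigenvalues of $S$ followed by $e$ zeros. The map $V\mapsto V^TV$ is an equivariant map $X\to\mathcal{O}_\lambda$ of homogeneous spaces, hence a surjective submersion. By Lemma \ref{lem:connected}, transversality holds wherever $V^TV$ is connected.

We claim that the disconnected matrices in $\mathcal{O}_\lambda$ with diagonal $c$ have codimension at least $n$. Fix a partition of the indices into $\kappa\geq2$ blocks of sizes $n_1,\ldots,n_\kappa$, and a distribution of $\lambda$ into sublists $\lambda^{(1)},\ldots,\lambda^{(\kappa)}$ of these sizes. There are finitely many such choices. The difference $\dim\mathcal{O}_\lambda-\sum_k\dim\mathcal{O}_{\lambda^{(k)}}$ counts the pairs of unequal eigenvalues that lie in different sublists.

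Join each of the $d$ nonzero entries of $\lambda$ to each of the $e$ zero entries. The resulting graph is connected, and every edge lies on a $4$-cycle because $d,e\geq2$. So at least two edges leave each sublist, and at least $\kappa$ edges join different sublists. By Lemma \ref{lem:connected}, the matrices with diagonal $c$ whose connected blocks have the chosen type form a set of dimension at most
\[
\sum_{k=1}^{\kappa}\big(\dim\mathcal{O}_{\lambda^{(k)}}-n_k+1\big)\,\leq\,(\dim\mathcal{O}_\lambda-\kappa)-n+\kappa\,=\,\dim\mathcal{O}_\lambda-n.
\]
This proves the claim.

Each component of $\F_{S,c}$ has codimension at most $n-1$ in $X$. By the claim, its general point has a connected Gram matrix, which gives the first statement. The scheme defined by \eqref{eq:frame} is thus a generically reduced complete intersection, and so it is reduced.
\end{proof}

The next lemma is the corresponding estimate for nilpotent orbits.

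\begin{lemma}\label{lem:nilpotent}
For $s\geq1$, the matrices with zero diagonal have codimension at least $n-1$ in $\mathcal{N}_{s,n}$.
\end{lemma}

\begin{proof}
Fix the positions, sizes $n_k$ and ranks $s_k\geq1$ of the nonzero connected blocks. Each block lies in $\mathcal{N}_{s_k,n_k}$. We have $\sum_k(s_k-1)\leq s-1$, and comparing nullities gives $1\leq n_k-s_k\leq n-s$. By Lemma \ref{lem:connected}, the matrices of this type with zero diagonal form a set of dimension at most
\[
\sum_k(s_k-1)(n_k-s_k-1)\,\leq\,(s-1)(n-s-1)\,=\,\dim\mathcal{N}_{s,n}-(n-1).\qedhere
\]
\end{proof}

\section{Components at infinity}\label{sec:infinity}

The affine cone over the projective closure of $X$ is
\[
\widehat X\,=\,\overline{\{(\tau,V)\,:\,\tau\neq0,\ VV^T=\tau^2S\}}\ \subset\ \C\times\C^{d\times n}.
\]
It is irreducible of dimension $D+n$. Put $Q_j=v_j^Tv_j-c_j\tau^2$ and
\[
Y\,=\,\widehat X\cap\{Q_1=\cdots=Q_{n-1}=0\}.
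\]
Since $Q_1+\cdots+Q_n=0$ on $\widehat X$, the quadric $Q_n$ also vanishes on $Y$. The components of $Y$ that are not contained in $\{\tau=0\}$ are the cones over the components of $\F_{S,c}$. To describe the others, consider
\[
Z_t\,=\,\{V\in\C^{d\times n}\,:\,VV^T=0,\ V^TV=0,\ \operatorname{rank}V=t\},\qquad 0\leq t\leq d/2,
\]
which we regard as a subset of $\{\tau=0\}$. A point of $Z_t$ is given by its column space $U_1\in\OG(t,d)$, its row space $U_2\in\OG(t,n)$ and a tensor of rank $t$ in $U_1\otimes U_2$. Thus $Z_t$ is smooth, and \eqref{eq:OG} gives
\begin{equation}\label{eq:dimZ}
\dim Z_t\,=\,t(d+n-2t-1)\,=\,\binom d2+te-\binom{d-2t}{2}.
\end{equation}
When $d$ is even, the closure of $Z_{d/2}$ has two irreducible components $Z^+$ and $Z^-$, one for each component of $\OG(d/2,d)$.

\begin{theorem}\label{thm:infinity}
Let $d,e\geq2$. Every component of $Y$ has dimension $D+1$. If a component lies in $\{\tau=0\}$, then $(d,n)$ is exceptional and the component is $Z^+$ or $Z^-$.
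\end{theorem}

\begin{proof}
All components of $Y$ have dimension at least $D+1$. By Proposition \ref{prop:reduced}, we only need to consider those contained in $X_\infty=\widehat X\cap\{\tau=0\}$. The set $X_\infty$ has dimension $D+n-1$ and is stable under $\OO(n)$. On it we have $VV^T=0$, so $P=V^TV$ satisfies $P^2=0$. A point of $X_\infty$ lies in $Y$ exactly when $P$ has zero diagonal.

Let $X_{\infty,s}\subset X_\infty$ be the locus where $P$ has rank $s\geq1$. The map $X_{\infty,s}\to\mathcal{N}_{s,n}$ is $\OO(n)$-equivariant and its target is a single orbit, so all its fibers are isomorphic. Lemma \ref{lem:nilpotent} gives
\[
\dim(Y\cap X_{\infty,s})\,\leq\,\dim X_\infty-(n-1)\,=\,D.
\]
Hence $P$ vanishes on any component of $Y$ inside $X_\infty$. Such a component is therefore contained in the closure of some $Z_t$.

If $2t\leq d-1$, then $te\leq(d-1)e/2\leq(d-1)(e-1)$, and \eqref{eq:dimZ} gives $\dim Z_t\leq D$. If $2t=d$, then
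\[
\dim Z_t-D\,=\,te-(2t-1)(e-1)\,=\,1-(t-1)(e-2).
\]
This is at most one, with equality exactly when $t=1$ or $e=2$. These are the exceptional pairs.
\end{proof}

By Theorem \ref{thm:infinity}, the projective closure of $X$ meets the quadrics $Q_1,\ldots,Q_{n-1}$ properly. By Proposition \ref{prop:reduced}, each component of $\F_{S,c}$ has intersection multiplicity one. B\'ezout's theorem \cite[Section 8.4]{Fulton} now gives
\begin{equation}\label{eq:bezout}
2^{n-1}\deg\St(d,n)\,=\,\deg\F_{S,c}+\sum_Z\mu_Z\deg Z.
\end{equation}
The sum runs over the components $Z$ of $Y$ in $\{\tau=0\}$, and $\mu_Z$ is the intersection multiplicity along $Z$. If $(d,n)$ is not exceptional, the sum is empty. This proves the third case of Theorem \ref{thm:main} for all $S$ and $c$.

\section{Exceptional pairs}\label{sec:exceptional}

Let $(d,n)$ be exceptional and write $d=2t$. Then $t=1$ or $e=2$, and in both cases $te+1=n-1$. We assume that $S$ is scalar and rescale so that $S=I_d$. The vector $c$ is arbitrary, subject to $\sum c_j=d$.

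\begin{lemma}\label{lem:mult}
Both $Z^+$ and $Z^-$ are components of $Y$, and $\mu_{Z^\pm}=2\binom{2t}{t}$.
\end{lemma}

\begin{proof}
We first describe $\widehat X$ near a point of $Z_t$. We use a matrix version of the substitution $z=\cos\theta+\mathrm{i}\sin\theta$ from Example \ref{ex:planar}. Let $V_1$ and $V_2$ be the top and bottom $t\times n$ blocks of $V$, and define $n\times t$ matrices
\[
A=\tfrac{1}{\sqrt2}(V_1+\mathrm{i}V_2)^T,\qquad B=\tfrac{1}{\sqrt2}(V_1-\mathrm{i}V_2)^T.
\]
Then $V^TV=AB^T+BA^T$, and the equation $VV^T=\tau^2I_d$ becomes
\begin{equation}\label{eq:AB}
A^TA=0,\qquad A^TB=\tau^2I_t,\qquad B^TB=0.
\end{equation}
The left action of $\OO(d)$ preserves $\widehat X$ and every $Q_j$, and it is transitive on $\OG(t,d)$. So any given point of $Z_t$ can be moved to a point $(A,B)=(A_0,0)$, where $A_0$ has rank $t$.

The matrices $A$ of rank $t$ with $A^TA=0$ form a single $\OO(n)$-orbit. Let $\Omega$ be a small Euclidean neighborhood of $A_0$ in this orbit. A local section of the orbit map gives matrices $A'\in\C^{n\times t}$ and $C\in\C^{n\times e}$, holomorphic in $A\in\Omega$, such that
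\[
A^TA'=I_t,\qquad A'^TA'=0,\qquad C^TC=I_e,\qquad C^TA=C^TA'=0.
\]
The columns of $A$, $A'$ and $C$ form a basis of $\C^n$. The solutions of $A^TB=\tau^2I_t$ can therefore be written uniquely as
\[
B\,=\,A\big(y-\tfrac12\sigma\big)+\tau^2A'+C\xi,
\]
with $y$ skew-symmetric, $\sigma$ symmetric and $\xi\in\C^{e\times t}$. The last equation in \eqref{eq:AB} becomes $\xi^T\xi=\tau^2\sigma$. Let $M$ be the manifold of pairs $(A,y)$ with $A\in\Omega$. Over $\Omega$, we obtain a biholomorphism $\widehat X\simeq M\times T$, where
\[
T\,=\,\overline{\{(\tau,\xi,\sigma)\,:\,\tau\neq0,\ \xi^T\xi=\tau^2\sigma\}},\qquad\dim T=te+1=n-1.
\]
In these coordinates,
\begin{equation}\label{eq:gram}
V^TV\,=\,-A\sigma A^T+\tau^2(AA'^T+A'A^T)+A\xi^TC^T+C\xi A^T.
\end{equation}
It follows that, over $\Omega$, the set $Z_t$ is given by $\tau=0$, $\xi=0$, $\sigma=0$. Since $0\in T$, we have $Z_t\subset Y$. By Theorem \ref{thm:infinity}, both $Z^+$ and $Z^-$ are components of $Y$.

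Now choose our point of $Z_t$ so that it lies on only one component $Z$ of $Y$. Near this point, the map $M\times T\to M\times\C^{n-1}$ given by $(A,y,Q_1,\ldots,Q_{n-1})$ is a finite branched cover, and $\mu_Z$ is its number of sheets. The substitution $u=\tau^2$ makes $T$ a double cover of the cone
\[
T'\,=\,\overline{\{(u,\xi,\sigma)\,:\,u\neq0,\ \xi^T\xi=u\sigma\}}.
\]
By \eqref{eq:gram}, for fixed $(A,y)$ the $Q_j$ are linear forms in $(u,\xi,\sigma)$. For $(A,y)$ near $(A_0,0)$, the origin is an isolated common zero of these forms on $T'$, and by homogeneity it is the only one. So they define a finite linear projection $T'\to\C^{n-1}$, whose degree is $\deg T'$. We conclude that $\mu_Z=2\deg T'$.

If $t=1$, then $T'$ is a quadric hypersurface, of degree $2=\binom21$. If $e=2$, then $\PP(T')$ is the closure of the image of $x\mapsto(1:x:x^Tx)$ for $x\in\C^{2\times t}$. Let $x_1,x_2$ be the rows of $x$, and put $a=(x_1+\mathrm{i}x_2)/\sqrt2$ and $b=(x_1-\mathrm{i}x_2)/\sqrt2$. After a linear change of coordinates, $\PP(T')$ is the image of $\PP^t\times\PP^t$ under the bilinear forms
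\[
a_0b_0,\qquad a_ib_0,\qquad a_0b_i,\qquad a_ib_j+a_jb_i\qquad(1\leq i,j\leq t).
\]
These forms have no common zero. Indeed, the first three groups force $a_0=b_0=0$. The last group then says that the product of the nonzero linear forms $\sum a_iw_i$ and $\sum b_iw_i$ is zero. The map is birational onto its image, because the ratios $a_i/a_0$ and $b_i/b_0$ can be read off. Thus $\deg T'$ is the top self-intersection number of $\mathcal{O}(1,1)$ on $\PP^t\times\PP^t$, which is $\binom{2t}{t}$.
\end{proof}

It remains to find the degree of $Z^\pm$. We express it as the integral of a polynomial over a simplex. For the standard facts from representation theory, see \cite{FH}.

\begin{lemma}\label{lem:degZ}
We have $\deg Z^\pm=2^{2t-1}\Delta_t$.
\end{lemma}

\begin{proof}
If $t=1$, then $Z^\pm=\{V_1=\pm\mathrm{i}V_2,\ V_2V_2^T=0\}$ has degree two. So let $t\geq2$ and $n=2t+2$. By \eqref{eq:dimZ}, the cone $Z^\pm$ has dimension $N=2t^2+t$.

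Let $G_1$ be the corresponding component of $\OG(t,2t)$ and let $G_2=\OG(t,2t+2)$. Write $\mathcal{U}_1$ and $\mathcal{U}_2$ for their tautological bundles. The projective bundle of lines in $\mathcal{U}_1\otimes\mathcal{U}_2$ over $G_1\times G_2$ maps birationally onto $\PP(Z^\pm)$. Therefore
\[
h(k)\,:=\,\sum_{m=0}^k\dim H^0\big(G_1\times G_2,\operatorname{Sym}^m(\mathcal{U}_1^*\otimes\mathcal{U}_2^*)\big)\,=\,\deg Z^\pm\cdot\frac{k^N}{N!}+O(k^{N-1}).
\]
Cauchy's formula decomposes the symmetric power as the sum of $\mathbb{S}_\nu\mathcal{U}_1^*\otimes\mathbb{S}_\nu\mathcal{U}_2^*$ over the partitions $\nu$ of $m$ with at most $t$ parts. By the Borel--Weil theorem, $H^0(G_1,\mathbb{S}_\nu\mathcal{U}_1^*)$ is an irreducible $\SO(2t)$-module with highest weight $(\nu_1,\ldots,\nu_{t-1},\pm\nu_t)$. Likewise, $H^0(G_2,\mathbb{S}_\nu\mathcal{U}_2^*)$ is the irreducible $\SO(2t+2)$-module with highest weight $(\nu,0)$.

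Weyl's dimension formula for $\SO(2r)$ reads
\[
\prod_{1\leq i<j\leq r}(l_i^2-l_j^2)\,\prod_{j=1}^{r-1}\frac{2}{(2j)!},\qquad l_i=\nu_i+r-i.
\]
So both dimensions are polynomials in $\nu$. By the Vandermonde identity, the top-degree part of their product is
\[
\phi(\nu)\,=\,2^{2t-1}\det\left(\frac{\nu_q^{2i-2}}{(2i-2)!}\right)_{1\leq i,q\leq t}\det\left(\frac{\nu_q^{2j}}{(2j)!}\right)_{1\leq j,q\leq t},
\]
which is homogeneous of degree $N-t$. Let $\mathcal{C}=\{x_1\geq\cdots\geq x_t\geq0\}$ and $|x|=x_1+\cdots+x_t$. Viewing $h(k)/k^N$ as a Riemann sum, and then using homogeneity, we find
\[
\deg Z^\pm\,=\,N!\int_{\mathcal{C}\cap\{|x|\leq1\}}\phi(x)\,dx\,=\,\int_{\mathcal{C}}\phi(x)\exp(-|x|)\,dx.
\]
Since $\phi$ is symmetric, the last integral is $1/t!$ times the integral over the positive orthant. Expanding both determinants and integrating term by term (Andr\'eief's identity) gives
\[
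\deg Z^\pm\,=\,2^{2t-1}\det\left(\int_0^\infty\frac{x^{2i+2j-2}\exp(-x)}{(2i-2)!\,(2j)!}\,dx\right)_{1\leq i,j\leq t}\,=\,2^{2t-1}\Delta_t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first case is Example \ref{ex:simplex}, and the third was proved in Section \ref{sec:infinity}. For an exceptional pair and scalar $S$, Theorem \ref{thm:infinity} and Lemmas \ref{lem:mult} and \ref{lem:degZ} show that the sum in \eqref{eq:bezout} equals
\[
2\cdot2\binom{2t}{t}\cdot2^{2t-1}\Delta_t\,=\,2^{d+1}\binom{d}{d/2}\Delta_{d/2}.\qedhere
\]
\end{proof}

\begin{example}
For $(d,n)=(2,4)$, the components at infinity are two quadrics, each of multiplicity four. They account for the difference $64-48$ in Example \ref{ex:planar}. For $(d,n)=(4,6)$, formula \eqref{eq:stiefel} gives $\deg\St(4,6)=704$. The two components at infinity have degree $72$ and multiplicity $12$. Hence $\deg\F_{4,6}=32\cdot704-2\cdot12\cdot72=20800$.
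\end{example}

\end{document}
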